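\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}

\title{Ore-type Conditions for Packing Graphs\\ and Embedding Spanning Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Ore-degree $\theta(H)$ of a graph $H$ is the largest sum of the degrees of two adjacent vertices. We prove that any two $n$-vertex graphs $H$ and $F$ with $\theta(H)\theta(F)<2n$ pack. This settles, for every $n$, the Ore-type version of the Sauer--Spencer theorem conjectured by Kostochka and Yu.

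We also prove that for every $d$ and all sufficiently large $n$, each $n$-vertex graph of minimum degree at least $(dn-1)/(d+1)$ contains each $n$-vertex graph of Ore-degree at most $2d+1$. This confirms the Ore-type version of the Bollob\'as--Eldridge--Catlin Conjecture, in the strong form proposed by Csaba and Nagy-Gy\"orgy, for large graphs of any fixed Ore-degree. Earlier results reached Ore-degree five. Both proofs pre-embed the vertices of large degree and then extend the resulting partial map.
\end{abstract}

\section{Introduction}

Many degree conditions in extremal graph theory remain sufficient when a bound on individual degrees is relaxed to a bound on sums of two degrees. The model is Ore's strengthening~\cite{Ore} of Dirac's theorem on Hamilton cycles. Results and problems of this kind are surveyed by Kierstead, Kostochka, and Yu~\cite{KKY}. This paper concerns the Ore-type versions of two central statements about graph packing.

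Two $n$-vertex graphs $H$ and $F$ \emph{pack} if some bijection $V(H)\to V(F)$ maps no edge of $H$ to an edge of $F$. Equivalently, the complement of $F$ contains a copy of $H$. The basic result is due to Sauer and Spencer~\cite{SS}.

\begin{theorem}[Sauer--Spencer Theorem]\label{thm:SS}
Any two $n$-vertex graphs $H$ and $F$ with $2\Delta(H)\Delta(F)<n$ pack.
\end{theorem}

Bollob\'as and Eldridge~\cite{BE} and Catlin~\cite{Cat} conjectured that $(\Delta(H)+1)(\Delta(F)+1)\le n+1$ is enough. This was proved for $\Delta(H)\le2$ by Aigner and Brandt~\cite{AB}, and for $\Delta(H)=3$ and large $n$ by Csaba, Shokoufandeh, and Szemer\'edi~\cite{CSS}. Very recently, Lin and Yang~\cite{LY} proved it for every fixed value of $\Delta(H)$ and large $n$.

The \emph{Ore-degree} of $H$ is
\[
\theta(H)=\max\{\deg(x)+\deg(y):xy\in E(H)\},
\]
with $\theta(H)=0$ if $H$ has no edges. We always have $\theta(H)/2\le\Delta(H)$, and the two sides may differ by a factor of almost two. Kostochka and Yu~\cite{KY1,KY2} began the study of packing in terms of this parameter. They showed that $\theta(H)\Delta(F)<n$ guarantees a packing, so that one of the two maximum degrees in Theorem~\ref{thm:SS} can be replaced by half the Ore-degree. They conjectured that both can be replaced (see also~\cite{KKY}). The problem is recorded as open in~\cite{CN}.

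\begin{conjecture}[Kostochka and Yu]\label{conj:SS}
Any two $n$-vertex graphs $H$ and $F$ with $\theta(H)\theta(F)<2n$ pack.
\end{conjecture}

Kostochka and Yu also conjectured that $\Delta(H)$ can be replaced by $\theta(H)/2$ in the Bollob\'as--Eldridge--Catlin Conjecture. Csaba and Nagy-Gy\"orgy~\cite{CN} suggested that one may even round down.

\begin{conjecture}[Kostochka and Yu; Csaba and Nagy-Gy\"orgy]\label{conj:BEC}
Any two $n$-vertex graphs $H$ and $F$ with $(\lfloor\theta(H)/2\rfloor+1)(\Delta(F)+1)\le n+1$ pack.
\end{conjecture}

When $F$ is a disjoint union of cliques of equal size, this is the equitable colouring theorem of Kierstead and Kostochka~\cite{KK}. The case of $2$-regular $F$ is studied in~\cite{KY3}. Csaba and Nagy-Gy\"orgy~\cite{CN} verified the conjecture for $\theta(H)\le4$. Their main theorem is that, for large $n$, minimum degree $2n/3$ forces every spanning subgraph of Ore-degree at most five. As far as we know, the conjecture was open for each fixed Ore-degree from six onwards, even asymptotically and even without the rounding.

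\subsection{Our Results}

Our first result is that Conjecture~\ref{conj:SS} is true.

\begin{theorem}\label{thm:oreSS}
If $H$ and $F$ are $n$-vertex graphs with $\theta(H)\theta(F)<2n$, then $H$ and $F$ pack.
\end{theorem}

The inequality has to be strict. For even $n$, a perfect matching has Ore-degree $2$, and it does not pack with a clique on $n/2+1$ vertices padded with isolated vertices, which has Ore-degree $n$.

Our second result proves Conjecture~\ref{conj:BEC} whenever $n$ is large in terms of $\theta(H)$. We state it for the complement $G$ of $F$.

\begin{theorem}\label{thm:oreBEC}
For every $d\ge1$ there is $n_0$ such that the following holds for $n\ge n_0$. If $G$ and $H$ are $n$-vertex graphs with $\delta(G)\ge(dn-1)/(d+1)$ and $\theta(H)\le2d+1$, then $G$ contains a copy of $H$.
\end{theorem}

When $d+1$ divides $n$, the degree condition is already necessary for $K_{d+1}$-factors. Theorem~\ref{thm:oreBEC} contains the theorem of Lin and Yang, which is the case $\Delta(H)\le d$. Here $H$ may have linearly many vertices of degree larger than $d$, and degrees may be as large as $2d$.

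We deduce Theorem~\ref{thm:oreBEC} from the following result, which shows that components isomorphic to $K_{d+1}$ are the only reason why the constant $d/(d+1)$ is needed.

\begin{theorem}\label{thm:slack}
For every $d\ge2$ there is $\gamma>0$ such that the following holds for all sufficiently large $n$. Let $G$ and $H$ be $n$-vertex graphs with $\delta(G)\ge(d/(d+1)-\gamma)n$ and $\theta(H)\le2d+1$. If no component of $H$ is isomorphic to $K_{d+1}$, then $G$ contains a copy of $H$.
\end{theorem}

Our starting point is the method of Allen, B\"ottcher, Kohayakawa, and Neve~\cite{ABKN1,ABKN2} for transferring Theorem~\ref{thm:SS} to random graphs. They deal with the troublesome vertices first, and rely on a packing theorem that can \emph{extend} a given partial embedding. For Ore-type problems the troublesome vertices are those of large degree. These may form a constant proportion of the graph, so we need new extension arguments. The proof of Theorem~\ref{thm:oreBEC} also uses the fixed point method and the treatment of clique components from~\cite{LY}. Section~\ref{sec:sketch} says which steps come from these papers.

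\medskip
\noindent\textbf{Organisation.} Sections~\ref{sec:tools} and~\ref{sec:reg} collect the tools we need. Section~\ref{sec:sketch} outlines the proofs and states the key lemmas. Theorem~\ref{thm:oreSS} is proved in Section~\ref{sec:oreSS}, which can be read on its own. Section~\ref{sec:H} proves our lemma for $H$, and Section~\ref{sec:main} proves Theorems~\ref{thm:slack} and~\ref{thm:oreBEC}. An auxiliary lemma on clique factors is proved in the appendix.

\section{Notation and Main Tools}\label{sec:tools}

Graphs are finite and simple. We write $N(x)$ for the neighbourhood of a vertex, and $N[x]$ and $N[P]$ for the closed neighbourhoods of a vertex and of a set. A \emph{non-neighbour} of $x$ is a vertex outside $N[x]$. A \emph{$k$-clique} is a set of $k$ pairwise adjacent vertices, and a \emph{$K_k$-factor} is a partition of the vertex set into $k$-cliques. When we construct a homomorphism into a graph $R$, we call the vertices of $R$ \emph{colours}.

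We use two theorems on equitable colourings, the first in its complementary form.

\begin{theorem}[Hajnal and Szemer\'edi~\cite{HS}]\label{thm:HS}
Every graph with $kN$ vertices and minimum degree at least $(k-1)N$ has a $K_k$-factor.
\end{theorem}

\begin{theorem}[Kierstead and Kostochka~\cite{KK}]\label{thm:KK}
If $\theta(H)\le2d+1$, then $V(H)$ can be partitioned into $d+1$ independent sets whose sizes differ by at most one.
\end{theorem}

We also need the following form of Erd\H{o}s's theorem on complete partite hypergraphs.

\begin{theorem}[Erd\H{o}s~\cite{Erd}]\label{thm:Erd}
Let $r,L\in\mathbb{N}$ and $c>0$, and let $N$ be sufficiently large. Then every subset of $[N]^r$ of size at least $cN^r$ contains a product of $r$ sets of size $L$.
\end{theorem}

\subsection{Probabilistic Tools}

Hoeffding's inequality~\cite{Hoe} states that a sum of $r$ numbers, sampled without replacement from a list of numbers in $[0,k]$, exceeds its mean by $u$ or more with probability at most $\exp(-2u^2/(rk^2))$. The same bound holds for the lower tail. We use it as follows.

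\begin{lemma}[Sampling lemma]\label{lem:sample}
For all $k\in\mathbb{N}$ and $\eps>0$ there is $r_0$ such that the following holds for $r_0\le r\le N$. Let the vertices of a graph be partitioned into a set $J$ with $|J|<k$ and a family $\cQ$ of $N$ sets of size $k$. Suppose that every vertex has at most $\lambda N$ non-neighbours, and let $\cQ^*\subseteq\cQ$. Then, with probability at least $1/2$, a uniformly random $r$-element subfamily $\cS\subseteq\cQ$ has both of the following properties.
\begin{enumerate}[label=\rm(\roman*)]
\item Each vertex of $J\cup\bigcup\cS$ has at most $(\lambda+\eps)r$ non-neighbours in this set.
\item $|\cS\cap\cQ^*|\ge(|\cQ^*|/N-\eps)r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Draw the members $Q_1,\dots,Q_r$ of $\cS$ in order. Given $Q_i$ and $v\in Q_i$, the expected number of non-neighbours of $v$ in the other members is at most $(r-1)\lambda N/(N-1)\le\lambda r$. A vertex of $J$ also has at most $\lambda r$ non-neighbours in $\bigcup\cS$ in expectation. Each of these fewer than $kr+k$ counts exceeds $(\lambda+\eps/2)r$ with probability at most $\exp(-\eps^2r/(2k^2))$, and this also bounds the probability that (ii) fails. We have ignored at most $2k\le\eps r/2$ non-neighbours of each vertex, so a union bound completes the proof.
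\end{proof}

\section{Regularity and the Blow-up Lemma}\label{sec:reg}

The \emph{density} of a pair $(A,B)$ of disjoint vertex sets is $e(A,B)/(|A||B|)$. The pair is \emph{$(\eps,q)$-regular} if its density is at least $q$ and differs by at most $\eps$ from that of $(A',B')$ whenever $A'\subseteq A$, $B'\subseteq B$, $|A'|\ge\eps|A|$, and $|B'|\ge\eps|B|$. It is \emph{$(\eps,q)$-super-regular} if, in addition, every vertex of either set is adjacent to at least a $q$-fraction of the other set. We use the degree form of Szemer\'edi's regularity lemma~\cite[Theorem~1.10]{KS}.

\begin{lemma}[Regularity lemma]\label{lem:reg}
For every $\eps>0$ there is $r_1$ such that the following holds for $q\in[0,1]$ and large $n$. Every $n$-vertex graph $G$ has a vertex partition $V_0,V_1,\dots,V_r$ with $r\le r_1$, $|V_0|\le\eps n$, and $|V_1|=\dots=|V_r|$, and a spanning subgraph $G^*$, with these properties. Every vertex $v$ has $\deg_{G^*}(v)\ge\deg_G(v)-(q+\eps)n$. In $G^*$, the sets $V_1,\dots,V_r$ are independent, and any two of them either have no edges between them or form an $(\eps,q)$-regular pair.
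\end{lemma}

The next statement is the dense blow-up lemma of Allen, B\"ottcher, H\`an, Kohayakawa, and Person~\cite[Lemma~7.1]{ABHKP}, specialised to parts of equal size. What matters for us is that its constants $\eps_{\rm BL}$ and $\rho$ do not depend on the number of parts.

\begin{lemma}[Blow-up lemma~\cite{ABHKP}]\label{lem:BL}
For all $\Delta,\Delta'\ge2$ and $\alpha,\zeta,q>0$ there are $\eps_{\rm BL},\rho>0$ such that the following holds for every $r$ and all sufficiently large $m$. Let $R'\subseteq R$ be graphs on $[r]$ with $\Delta(R')\le\Delta'$. Let $G'$ be a graph whose vertex set is partitioned into sets $V_1,\dots,V_r$ of size $m$. Let $H'$ be a graph with $\Delta(H')\le\Delta$, and let $\varphi\colon H'\to R$ be a homomorphism whose classes $X_i=\varphi^{-1}(i)$ have size $m$. Suppose that
\begin{enumerate}[label=\rm(BL\arabic*),leftmargin=*]
\item each $X_i$ contains at least $\alpha m$ \emph{buffer vertices}, that is, vertices $x$ such that $\varphi$ maps every edge meeting $N_{H'}[x]$ to an edge of $R'$;
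\item $(V_i,V_j)$ is $(\eps_{\rm BL},q)$-regular for $ij\in E(R)$, and $(\eps_{\rm BL},q)$-super-regular for $ij\in E(R')$;
\item each $x\in X_i$ is given a set $I_x\subseteq V_i$ with $|I_x|\ge\zeta m$, and for each $i$ at most $\rho m$ vertices $x\in X_i$ have $I_x\ne V_i$.
\end{enumerate}
Then there is an embedding of $H'$ into $G'$ that maps each vertex $x$ into $I_x$.
\end{lemma}

\section{Proof Sketch and Key Lemmas}\label{sec:sketch}

In any graph $H$, the vertices of degree greater than $\theta(H)/2$ form an independent set. They are therefore easy to embed at the start, although they may be impossible to embed later.

For Theorem~\ref{thm:oreSS}, we begin with a partial packing that covers these vertices in both graphs. We extend it by the switchings of Sauer and Spencer, as in the extension lemma of~\cite{ABKN1}, except that pre-embedded vertices may move as long as they stay covered. A direct count of the obstructed switchings loses a factor of two. We recover it by also allowing a covered vertex to be exchanged for one of larger degree. This forces vertices of small degree to be obstructed twice, so that they can be counted with weight $1/2$.

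We turn to Theorems~\ref{thm:oreBEC} and~\ref{thm:slack}. For the rest of this section, and in Sections~\ref{sec:H} and~\ref{sec:main}, we fix $d\ge2$ and put $k=d+1$. In a graph $H$ with $\theta(H)\le2d+1$, a vertex is \emph{heavy} if its degree exceeds $d$, and \emph{light} otherwise. No two heavy vertices are adjacent. Moreover $\Delta(H)\le2d$, so a ball of radius $t$ in $H$ has at most $(2k)^t$ vertices.

Following~\cite{ABKN1,ABKN2}, we prepare $G$ and $H$ for the blow-up lemma in two separate lemmas. The one for $G$ is routine.

\begin{lemma}[Lemma for $G$]\label{lem:G}
Let $0<\eta\le1/(2k^2)$, $q=\eta/10$, and $0<\eps\le q$. There is $r_1$ such that the following holds for large $n$. If $G$ has $n$ vertices and $\delta(G)\ge(d/k-q)n$, then there are a partition $V_0,V_1,\dots,V_r$ of $V(G)$ with $r\le r_1$, a spanning subgraph $G^*\subseteq G$, and a graph $R$ on $[r]$ such that
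\begin{enumerate}[label=\rm(G\arabic*),leftmargin=*]
\item $|V_0|\le\eps n$, and $V_1,\dots,V_r$ have a common size $m$;
\item $\delta(R)\ge(d/k-\eta)r$, and $(V_i,V_j)$ is $(\eps,q)$-regular in $G^*$ for all $ij\in E(R)$;
\item $R$ has $k$-cliques $Q_1,\dots,Q_r$ with $i\in Q_i$, no vertex lies in more than $3k^2$ of them, and their edges correspond to $(\eps,q)$-super-regular pairs in $G^*$;
\item $R$ has $d$-cliques $C_v$ for $v\in V_0$ such that $|N_G(v)\cap V_i|\ge qm$ for all $i\in C_v$, and no vertex lies in more than $3k^2\eps n/r$ of them.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:reg} with parameters $\eps'=\eps/(5k^3)$ and $2q$. Let $m'$ be the size of the parts, and let the edges of $R$ record the $(\eps',2q)$-regular pairs of $G^*$. Then $\delta(R)\ge(d/k-3q-2\eps')r\ge(d/k-\eta)r$.

Call a subset of $[r]$ \emph{large} if it has at least $(d/k-\eta)r$ elements. Any $d$ large sets have at least $(1/k-d\eta)r\ge r/(2k)$ common elements. Hence, given $t$ large sets, we can choose a $d$-clique inside each so that no vertex is used more than $2k^2t/r+1$ times. Indeed, we choose the vertices one at a time, avoiding the fewer than $r/(2k)$ vertices already used more than $2k^2t/r$ times. Applying this to the sets $N_R(i)$, and adding $i$ to the $i$th clique, gives the cliques $Q_i$.

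The union of these cliques has maximum degree at most $3k^3$. For each of its edges $ij$, at most $\eps'm'$ vertices of $V_i$ have fewer than $(2q-\eps')m'$ neighbours in $V_j$ in $G^*$. Move exactly $\lceil3k^3\eps'm'\rceil$ vertices from each $V_i$ to $V_0$, including all such vertices. Now (G1)--(G3) hold.

For $v\in V_0$, let $S_v$ be the set of $i\in[r]$ with $|N_G(v)\cap V_i|\ge qm$. Since $\deg_G(v)\le\eps n+qn+|S_v|n/r$, the set $S_v$ is large. Choosing $d$-cliques inside these sets as above gives (G4).
\end{proof}

The lemma for $H$ extends a small pre-colouring to a homomorphism with nearly prescribed class sizes. Call $P\subseteq V(H)$ \emph{closed} if it contains every heavy vertex that has a neighbour in $P$.

\begin{lemma}[Lemma for $H$]\label{lem:H}
There is $0<\eta\le1/(2k^2)$, depending only on $d$, such that the following holds for all $r\in\mathbb{N}$ and $\xi>0$ and all sufficiently large $n$. Let $R$ be a graph on $[r]$ with $\delta(R)\ge(d/k-\eta)r$. Let $H$ be an $n$-vertex graph with $\theta(H)\le2d+1$ and no component isomorphic to $K_k$. Suppose that
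\begin{enumerate}[label=\rm(H\arabic*),leftmargin=*]
\item $P\subseteq V(H)$ is closed, and $\psi\colon H[P]\to R$ is a homomorphism with $|\psi^{-1}(i)|\le\eta n/r$ for all $i$;
\item $n_1,\dots,n_r$ have sum $n$, and $|n_i-n/r|\le\eta n/r$ for all $i$.
\end{enumerate}
Then $\psi$ extends to a homomorphism $\varphi\colon H\to R$ with $\bigl||\varphi^{-1}(i)|-n_i\bigr|\le\xi n$ for all $i$.
\end{lemma}

For $\Delta(H)\le d$, a statement of this kind is~\cite[Lemma~3.1]{LY}. There the vertices are coloured greedily in a random order, Brouwer's theorem provides preferences among the colours that balance the classes, and a variance estimate gives concentration. As in the Caro--Wei argument and its extension in~\cite{AKS}, the point of the random order is that the number of earlier neighbours of a vertex is uniformly distributed. We keep this framework.

However, a heavy vertex may have no available colour when its turn comes. Nor can we simply move the heavy vertices to the front of the order. They would then all take the preferred colours, and could deny these colours to too many light vertices. Our main new step is to pre-embed the heavy vertices \emph{uniformly at random}, ignoring the preferences. A submartingale argument (Claim~\ref{clm:survive}) shows that a neighbour coloured in this way costs a light vertex essentially no more than a neighbour in the random order, and that two such neighbours cost strictly less. This gain is what takes us below $d/(d+1)$.

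Theorem~\ref{thm:slack} then follows the scheme of~\cite{ABKN2}: we pre-embed well-separated vertices onto $V_0$, pre-colour the surroundings of the buffer vertices, and extend. As in~\cite{LY}, a few vertices with two possible colours correct the class sizes.

Our deduction of Theorem~\ref{thm:oreBEC} follows the reduction of Lin and Yang~\cite{LY}. We partition $G$ into cliques. If many vertices of $H$ lie outside its $K_k$-components, we embed them into the union of a random set of these cliques. Otherwise we use the next lemma. Complete multipartite subgraphs are found for the same purpose in~\cite[Section~4]{LY}, and we claim no novelty for the lemma. Appendix~\ref{app} contains a proof of the form we need.

\begin{lemma}\label{lem:turan}
Let $0\le j<k$ and $t\ge0$, and let $N$ be sufficiently large. Suppose that $V(G)$ is partitioned into one $j$-clique and $N$ cliques of size $k$, and that every vertex has at most $N$ non-neighbours. Then $G$ has a complete $k$-partite subgraph $T$, with $j$ parts of size $t+1$ and $k-j$ parts of size $t$, such that $G-V(T)$ has a $K_k$-factor.
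\end{lemma}

\section{Proof of Theorem~\ref{thm:oreSS}}\label{sec:oreSS}

\begin{proof}
Put $a=\theta(H)/2$ and $b=\theta(F)/2$, so that $2ab<n$. In this proof, the \emph{heavy} vertices are the vertices of $H$ of degree greater than $a$ and the vertices of $F$ of degree greater than $b$. In each graph they form an independent set.

\subsubsection*{The Pre-embedding}

A \emph{partial packing} is a bijection $\varphi\colon X\to W$, with $X\subseteq V(H)$ and $W\subseteq V(F)$, that maps no edge of $H[X]$ to an edge of $F$. It is \emph{admissible} if $X$ and $W$ contain all heavy vertices of their graphs.

An admissible partial packing exists. By symmetry, we may assume that $F$ has at least as many heavy vertices as $H$. Let $W$ be the set of heavy vertices of $F$, and let $X$ be a set of the same size containing those of $H$. Since $W$ is independent, any bijection will do.

Choose an admissible $\varphi\colon X\to W$ that maximises $|X|$ and, subject to this, maximises
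\begin{equation}\label{eq:degsum}
\sum_{z\in X}\deg_H(z)+\sum_{w\in W}\deg_F(w).
\end{equation}
Suppose for a contradiction that $|X|<n$. Fix $x\in V(H)\setminus X$ and $v\in V(F)\setminus W$, and put $s=\deg_H(x)$ and $t=\deg_F(v)$. Admissibility gives $s\le a$ and $t\le b$. Let
\[
U=\varphi\bigl(N_H(x)\cap X\bigr)\qquad\text{and}\qquad Y=\varphi^{-1}\bigl(N_F(v)\cap W\bigr),
\]
so that $|U|\le s$ and $|Y|\le t$. Call $w\in V(F)$ \emph{blocked} if it has a neighbour in $U$, and call $z\in V(H)$ \emph{blocked} if it has a neighbour in $Y$. If $w$ is not blocked, then the assignment $x\mapsto w$ creates no common edge with any assignment of $\varphi$. If $z$ is not blocked, the same is true of $z\mapsto v$.

\subsubsection*{Weighting the Obstructions}

For $w\in V(F)$, let $f(w)=1$ if $\deg_F(w)\ge t$, and $f(w)=1/2$ otherwise. For $z\in V(H)$, let $h(z)=1$ if $\deg_H(z)\ge s$, and $h(z)=1/2$ otherwise. Then for all $u\in V(F)$ and $y\in V(H)$,
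\begin{equation}\label{eq:weights}
\sum_{w\in N_F(u)}f(w)\le2b-t\qquad\text{and}\qquad\sum_{z\in N_H(y)}h(z)\le2a-s.
\end{equation}
Indeed, if $u$ has a neighbour of degree at least $t$, then $\deg_F(u)\le2b-t$. If it has none, then the first sum equals $\deg_F(u)/2\le b\le2b-t$. The second inequality is symmetric.

Extend $\varphi$ to a bijection $\pi\colon V(H)\to V(F)$ with $\pi(x)=v$, and give each $z\in V(H)$ the charge
\[
c(z)=f(\pi(z))\,\bigl|N_F(\pi(z))\cap U\bigr|+h(z)\,\bigl|N_H(z)\cap Y\bigr|.
\]
Summing \eqref{eq:weights} over $u\in U$ and $y\in Y$, we obtain
\begin{equation}\label{eq:total}
\sum_{z\in V(H)}c(z)\le s(2b-t)+t(2a-s)=2ab-2(a-s)(b-t)\le2ab<n.
\end{equation}

Let $C=N_H(x)\cap Y$, and note that $\varphi(C)=N_F(v)\cap U$. The set $C$ is non-empty, since otherwise we could add $x\mapsto v$ to $\varphi$. As $h(x)=f(v)=1$, we have $c(x)=2|C|\ge|C|+1$.

\begin{claim}\label{clm:charge}
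Every $z\in V(H)\setminus(C\cup\{x\})$ has $c(z)\ge1$.
\end{claim}

\begin{proof}
Put $w=\pi(z)$. If both $z$ and $w$ are blocked, then $c(z)\ge1/2+1/2$. This is always the case when $z\notin X$, as otherwise we could add $x\mapsto w$ or $z\mapsto v$ to $\varphi$. So let $z\in X$.

Suppose that neither $z$ nor $w$ is blocked. Replace $z\mapsto w$ by the two assignments $x\mapsto w$ and $z\mapsto v$. A common edge could arise only if $xz\in E(H)$ and $wv\in E(F)$, which would mean that $z\in C$. We thus obtain a larger admissible partial packing, a contradiction.

Suppose that $z$ is blocked and $w$ is not. Replacing $z\mapsto w$ by $x\mapsto w$ gives a partial packing of the same size. If $\deg_H(z)<s$, then $z$ is not heavy, so this partial packing is admissible and has a larger value of \eqref{eq:degsum}. Hence $h(z)=1$, and $c(z)\ge1$.

Finally, if $w$ is blocked and $z$ is not, then replacing $z\mapsto w$ by $z\mapsto v$ shows in the same way that $f(w)=1$. Again $c(z)\ge1$.
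\end{proof}

By Claim~\ref{clm:charge}, the total charge is at least $(|C|+1)+(n-|C|-1)=n$. This contradicts \eqref{eq:total}. So $|X|=n$, and $\varphi$ is a packing.
\end{proof}

\section{Proof of the Lemma for $H$}\label{sec:H}

\begin{proof}[Proof of Lemma~\ref{lem:H}]
Define constants $c,\eta,\nu,\sigma,\kappa$ by
\[
c=(2k)^{-6},\qquad\eta=\frac{c^2}{5k^2},\qquad\nu=k^2\eta,\qquad\sigma=\frac1{d^2},\qquad\frac1\kappa=\frac1k+\eta.
\]
Then $d+1/2\le k-\nu\le\kappa\le k$. The neighbourhood of any colour in $R$ misses at most $r/\kappa$ colours, including that colour itself. Since $\eta\le1/(2d^4)$, for $2\le m\le d$ we have
\begin{equation}\label{eq:gain}
\Bigl(1-\frac1\kappa\Bigr)\frac{m}{m-1}\ge\Bigl(\frac dk-\eta\Bigr)\frac d{d-1}\ge1+\frac1{d^2-1}-2\eta\ge1+\sigma.
\end{equation}
Note also that $|P|\le\eta n$, and hence $|N[P]|\le2k\eta n\le\nu n$.

\subsubsection*{Choosing the Vertices to Pre-embed}

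Let $S\subseteq V(H)\setminus N[P]$ be an independent set, partitioned into sets of size one or two, called \emph{seeds}. For $y\notin S\cup P$, let $h(y)$ be the number of seeds containing a neighbour of $y$, and let $\ell(y)$ be the number of neighbours of $y$ outside $S$. Clearly $h(y)+\ell(y)\le\deg(y)$. We call the seeds \emph{valid} if
\[
h(y)+\ell(y)\le d\qquad\text{for all }y\notin S\cup P.
\]
A vertex $y\notin S\cup N[P]$ is \emph{favoured} if $h(y)+\ell(y)<d$ or $h(y)\ge2$.

\begin{claim}\label{clm:seeds}
There is a valid choice of seeds with at least $cn$ favoured vertices.
\end{claim}

\begin{proof}
Since $P$ is closed, the heavy vertices outside $P$ lie outside $N[P]$. Extend them to a maximal independent set $S_0$ of $H-N[P]$. The singletons of $S_0$ are valid seeds.

At most $(2k)^4\eta n\le n/2$ vertices are within distance $4$ of $P$, and every other vertex lies in $N[S_0]$. So at least $n/(4k)$ vertices of $S_0$ have distance at least $4$ from $P$. Among them we greedily select at least $n/(4k(2k)^4)\ge cn$ vertices at pairwise distance at least $5$.

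For each selected vertex $x$ we alter the seeds inside $N[x]$, so as to obtain a favoured vertex within distance $2$ of $x$. This affects $h$ and $\ell$ only in the ball of radius $2$ around $x$. These balls are disjoint and avoid $N[P]$, so we can treat each $x$ separately. Light vertices never violate validity, so validity needs to be checked only at $x$.

If a neighbour of $x$ is already favoured, we change nothing. Otherwise, every neighbour of $x$ has degree $d$ and has $x$ as its only neighbour in $S_0$. In particular $\deg(x)\le d+1$. If $\deg(x)<d$, we discard the seed $\{x\}$, and $x$ becomes favoured.

Now let $\deg(x)\in\{d,d+1\}$. Then $N(x)$ is not a clique, for otherwise either $N[x]$ is a $K_k$-component or the neighbours of $x$ have degree more than $d$. Take distinct non-adjacent $y_1,y_2\in N(x)$, and replace the seed $\{x\}$ by the seed $\{y_1,y_2\}$. The union of the seeds stays independent, and $h(x)+\ell(x)=\deg(x)-1\le d$. If $\deg(x)=d$, then $x$ is favoured.

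Suppose finally that $\deg(x)=d+1$. If $y_1$ or $y_2$ has a neighbour $z\notin N[x]$, then $z\notin S_0$, and by maximality $z$ has a neighbour in $S_0\setminus\{x\}$. Thus $h(z)\ge2$. If there is no such $z$, then both $y_1$ and $y_2$ are adjacent to all $d-1\ge1$ other neighbours of $x$. Any of these has $h+\ell<d$.
\end{proof}

Fix seeds as in Claim~\ref{clm:seeds}, with union $S$, and put $V'=V(H)\setminus(S\cup P)$. Favoured vertices lie outside $S$, so $|S|\le(1-c)n$.

\subsubsection*{The Colouring Algorithm}

Let $M=r\log(rn)$. Given a vector of \emph{prices} $p\in[0,M]^r$, we extend $\psi$ to a random map $\varphi$ as follows.
\begin{enumerate}
\item Independently for each seed, choose a uniformly random colour and give it to all vertices of that seed.
\item Give the vertices of $V'$ independent uniform times in $[0,1]$, and process them in order of time. At the turn of $y$, let $L(y)$ be the set of colours adjacent in $R$ to the colours of all previously coloured neighbours of $y$. Give $y$ the colour $i\in L(y)$ with probability proportional to $e^{-p_i}$.
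\end{enumerate}
The neighbours of a vertex $y\in V'$ carry at most $h(y)+\ell(y)\le d$ different colours, so
\begin{equation}\label{eq:list}
\bigl|[r]\setminus L(y)\bigr|\le dr/\kappa<r.
\end{equation}
Hence the algorithm colours every vertex. No edge joins $S$ to $S\cup P$, so $\varphi$ is a homomorphism.

\begin{claim}\label{clm:survive}
Let $B\subseteq[r]$ have size $\beta r$, where $0<\beta\le d/\kappa$, and let $y\notin S\cup N[P]$. For all prices, $L(y)$ meets $B$ with probability at least $(1-\nu)\beta$. If $y$ is favoured, then this probability is at least $(1+c)(1-\nu)\beta$.
\end{claim}

\begin{proof}
Write $h=h(y)$ and $\ell=\ell(y)$, and let $\pi$ be the probability in question. Reveal the colours of the $h$ seeds adjacent to $y$ one at a time. Let $X_j$ be $\kappa/r$ times the number of colours in $B$ that are adjacent to all of the first $j$ revealed colours. Then $X_0=\beta\kappa\le d$. One colour excludes at most $r/\kappa$ colours. Conversely, a fixed colour is excluded by a uniformly random one with probability at most $1/\kappa$. Writing $\E_{j-1}$ for the expectation given the first $j-1$ revealed colours, we therefore have
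\begin{equation}\label{eq:X}
X_{j-1}-1\le X_j\le X_{j-1}\qquad\text{and}\qquad\E_{j-1}X_j\ge(1-1/\kappa)X_{j-1}.
\end{equation}

For an integer $m\ge1$ and a real $x\ge0$, define
\[
g_m(x)=\begin{cases}x/m&\text{if }x\le m-1,\\1&\text{if }x>m-1.\end{cases}
\]
Then $\min\{1,x/m\}\le g_m(x)\le\min\{1,\lceil x\rceil/m\}$. The $\ell$ neighbours of $y$ outside $S$ all lie in $V'$. The number of them that precede $y$ is uniform on $\{0,\dots,\ell\}$ and independent of $X_h$. If this number is less than $X_h$, then $L(y)$ meets $B$, whatever colours these neighbours receive. Hence
\begin{equation}\label{eq:final}
\pi\ge\E\,g_{\ell+1}(X_h).
\end{equation}

We next show that, for $1\le j\le h$ and $2\le m\le d$,
\begin{equation}\label{eq:step}
\E_{j-1}\,g_{m-1}(X_j)\ge\min\bigl\{1,(1+\sigma)g_m(X_{j-1})\bigr\}\ge g_m(X_{j-1}).
\end{equation}
If $X_{j-1}>m-1$, then $X_j>m-2$, and the left side equals $1$. Otherwise $X_j\le m-1$, so $g_{m-1}(X_j)\ge X_j/(m-1)$. By \eqref{eq:X} and \eqref{eq:gain}, the left side is then at least $(1+\sigma)X_{j-1}/m$. This proves \eqref{eq:step}.

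Suppose that $h+\ell<d$. Starting from \eqref{eq:final} and applying \eqref{eq:step} for $j=h,\dots,1$, we get
\[
\pi\ge g_{h+\ell+1}(X_0)\ge X_0/d=\beta\kappa/d\ge\bigl(1+1/(2d)\bigr)\beta,
\]
which is enough. So let $h+\ell=d$. If $h=0$, then $y$ is not favoured, and $\pi\ge X_0/k\ge(1-\nu)\beta$.

If $h\ge1$, put $T=X_1/d\in[0,1]$ and $\tau=(1-1/\kappa)X_0/d=\beta(\kappa-1)/d$. Then
\[
g_d(X_1)\ge T,\qquad\E T\ge\tau,\qquad(1-\nu)\beta\le\tau\le1-1/k.
\]
For $h=1$ the vertex $y$ is not favoured, and \eqref{eq:final} gives $\pi\ge\tau$, as required. For $h\ge2$ we apply \eqref{eq:step} for $j=h,\dots,2$, using its stronger form when $j=2$. This gives
\[
\pi\ge\E\min\{1,(1+\sigma)T\}\ge\E\bigl[T+\sigma T(1-T)\bigr].
\]
If $X_0\le3/2$, then $T\le3/4$, and so $\pi\ge(1+\sigma/4)\tau$. If $X_0>3/2$, then $T\ge1/(2d)$ by \eqref{eq:X}, and so
\[
\pi\ge\E\Bigl[T+\frac{\sigma}{2d}(1-T)\Bigr]\ge\tau+\frac\sigma{2d}(1-\tau)\ge\tau+\frac{\sigma}{2dk}.
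\]
In both cases $\pi\ge(1+c)\tau$.
\end{proof}

\subsubsection*{Choosing the Prices}

Let $\mu_i(p)=\E|\varphi^{-1}(i)|$. This is a continuous function of $p$, and $\sum_i\mu_i(p)=n$.

\begin{claim}\label{clm:prices}
There is $p\in[0,M]^r$ with $\mu_i(p)=n_i$ for all $i\in[r]$.
\end{claim}

\begin{proof}
By Brouwer's theorem, the continuous map of $[0,M]^r$ to itself given by
\[
p_i\longmapsto\min\bigl\{M,\max\{0,\,p_i+\mu_i(p)-n_i\}\bigr\}
\]
has a fixed point $p$. At this point, $\mu_i>n_i$ implies $p_i=M$, and $\mu_i<n_i$ implies $p_i=0$. Suppose that $\mu_i\ne n_i$ for some $i$. Since the two vectors have the same sum, both $0$ and $M$ occur as prices. So $[r]$ splits into non-empty sets $A$ and $B$ such that every price in $A$ exceeds every price in $B$ by at least $M/r$. Put $\beta=|B|/r$. The prices in $B$ are less than $M$ and those in $A$ are positive, so (H2) gives
\begin{equation}\label{eq:fixed}
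\sum_{i\in B}\mu_i\le(1+\eta)\beta n\qquad\text{and}\qquad\sum_{i\in A}\mu_i\ge(1-\eta)(1-\beta)n.
\end{equation}
Whenever $L(y)$ meets $B$, the vertex $y$ chooses a colour in $A$ with probability at most $re^{-M/r}=1/n$. The expected number of vertices that do so is thus at most $1$.

If $\beta\le d/\kappa$, we apply Claim~\ref{clm:survive}. Each vertex of $S$ gets a colour in $B$ with probability $\beta$, at least $(1-\nu)n$ vertices lie outside $N[P]$, and at least $cn$ of them are favoured. Since $c^2=5\nu$, we obtain
\[
\sum_{i\in B}\mu_i\ge(1-\nu)(1-\nu+c^2)\beta n-1\ge(1+2\eta)\beta n-1.
\]
If $\beta>d/\kappa$, then $L(y)$ meets $B$ for every $y\in V'$, by \eqref{eq:list}. Using (H1), we obtain
\[
\sum_{i\in A}\mu_i\le(1-\beta)(|S|+\eta n)+1\le(1-2\eta)(1-\beta)n+1.
\]
As $1/r\le\beta\le1-1/r$ and $n$ is large, both cases contradict \eqref{eq:fixed}.
\end{proof}

\subsubsection*{Concentration}

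Run the algorithm with the prices from Claim~\ref{clm:prices}, using a separate independent random variable for the choice made at each vertex of $V'$. Choose an integer $D$ with $(2d)^D/(D+1)!\le\xi/8$. Call $y\in V'$ \emph{deep} if it is the first vertex of a path in $H[V']$ with $D$ edges along which the times decrease. A vertex is deep with probability at most $\xi/8$. By Markov's inequality, with probability at least $3/4$ there are at most $\xi n/2$ deep vertices.

Let $Z_i$ count the vertices of $H$ that have colour $i$ and are not deep. Then $|\E Z_i-n_i|\le\xi n/8$. Whether $y$ contributes to $Z_i$ is determined by the random variables of the vertices and seeds that meet the ball of radius $D$ around $y$. So vertices at distance more than $2D+2$ contribute independently, and $\operatorname{Var}Z_i\le(2k)^{2D+2}n$. By Chebyshev's inequality, with probability $1-o(1)$ we have $|Z_i-\E Z_i|\le\xi n/4$ for all $i$. Any outcome with both properties gives the required homomorphism.
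\end{proof}

\section{Proofs of Theorems~\ref{thm:slack} and~\ref{thm:oreBEC}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:slack}]
Take $\eta$ from Lemma~\ref{lem:H}, and put $\gamma=q=\eta/10$ and $\alpha=\eta/(2k)^{12}$. Lemma~\ref{lem:BL}, with $\Delta=2d$, $\Delta'=3k^3$, $\alpha$, $\zeta=q$, and $q$, provides $\eps_{\rm BL}$ and $\rho$. Put $\eps=\min\{\eps_{\rm BL},\alpha,\rho/(6k^3)\}$, take $r_1$ from Lemma~\ref{lem:G}, and put $\xi=\alpha/r_1^2$. Let $n$ be large, and set $s=\lceil\xi n\rceil$.

Apply Lemma~\ref{lem:G} to $G$, and let $R'$ be the union of the cliques $Q_i$. Then $\Delta(R')\le3k^3$. Recall that any $d$ vertices of $R$ have a common neighbour.

\subsubsection*{Choosing the Roots}

Call a vertex $z$ of $H$ \emph{flexible} if it is light and lies in no $k$-clique. In that case $N(z)$ has at most $d$ vertices and is not a $d$-clique, so $H[N(z)]$ is $(d-1)$-colourable.

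\begin{claim}
Every vertex of $H$ is within distance $3$ of a flexible vertex.
\end{claim}

\begin{proof}
Every vertex is within distance $1$ of a light vertex $y$. If $y$ is not flexible, then $N[y]$ is a $k$-clique. It is not a component, so some $x\in N[y]$ has a neighbour $z\notin N[y]$. Then $x$ is heavy. Hence $z$ is light, and the other vertices of $N[y]$ are light and have no neighbours outside $N[y]$. If $z$ were not flexible, then $N[z]$ would be a $k$-clique meeting $N[y]$ exactly in $x$. This would give $\deg(x)+\deg(z)\ge3d>2d+1$.
\end{proof}

So $H$ has at least $n/(2k)^3$ flexible vertices, and we can select at least $n/(2k)^{10}\ge7\alpha n$ of them at pairwise distance at least $8$. From these we choose distinct \emph{roots} of three kinds:
\begin{itemize}
\item an \emph{exceptional root} $z_v$ for each $v\in V_0$;
\item $2s$ \emph{switching roots} of type $i$ for each $i\in[r-1]$;
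\item $\lceil\alpha m\rceil$ \emph{buffer roots} of type $i$ for each $i\in[r]$.
\end{itemize}
This is possible, since their numbers are at most $\alpha n$, $4\alpha n/r$, and $2\alpha n$, respectively.

\subsubsection*{Pre-colouring around the Roots}

For an exceptional or switching root $z$, let $P_z$ consist of $N[z]$ and the heavy vertices at distance $2$ from $z$. Then $P_z\setminus N(z)$ is independent. For a buffer root $z$, let $P_z$ consist of the ball of radius $2$ around $z$ and the heavy vertices at distance $3$ from $z$. Each $P_z$ is closed, because heavy vertices have only light neighbours. The sets $P_z$ are disjoint, and no edge joins two of them. Let $P$ be their union, and define a homomorphism $\psi\colon H[P]\to R$ as follows.
\begin{itemize}
\item For $z=z_v$, colour $N(z)$ properly with $d-1$ colours of $C_v$, and give $P_z\setminus N(z)$ the remaining colour of $C_v$.
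\item For a switching root $z$ of type $i$, greedily choose a $(d-1)$-clique in $N_R(i)\cap N_R(r)$, and colour $N(z)$ properly with it. Give $P_z\setminus N(z)$ the colour $i$ for $s$ of these roots, and the colour $r$ for the other $s$.
\item For a buffer root $z$ of type $i$, colour $P_z$ properly with the colours of $Q_i$ so that $z$ gets colour $i$. This is possible because $H$ is $k$-colourable: give the heavy vertices one colour and continue greedily.
\end{itemize}
By (G3) and (G4), any one colour appears in at most
\[
3k^2\eps n/r+4\alpha n/r+6k^2\alpha n/r\le10k^2\alpha n/r
\]
of the sets $P_z$. Each of them has at most $(2k)^3$ vertices, so (H1) holds. Put
\[
n_i=m+\bigl|\{v\in V_0:\psi(z_v)=i\}\bigr|.
\]
These numbers sum to $n$, and $|n_i-n/r|\le3k^2\eps n/r$ by (G1) and (G4). So (H2) holds too.

Lemma~\ref{lem:H} extends $\psi$ to a homomorphism $\varphi\colon H\to R$ whose $i$th class has size within $s$ of $n_i$. A switching root of type $i$ may have either colour $i$ or colour $r$. By recolouring at most $s$ of them for each $i<r$, we arrange that $|\varphi^{-1}(i)|=n_i$ for all $i<r$, and hence also for $i=r$.

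\subsubsection*{Applying the Blow-up Lemma}

Embed $z_v$ onto $v$ for each $v\in V_0$. Let $H'$ be obtained from $H$ by deleting the exceptional roots, and let $G'=G^*-V_0$. Every class of $\varphi$ has exactly $m$ vertices in $H'$. The buffer roots give (BL1), while (G2) and (G3) give (BL2).

For $y\in N(z_v)$ put $I_y=N_G(v)\cap V_{\varphi(y)}$, and for all other vertices $y$ of $H'$ put $I_y=V_{\varphi(y)}$. By (G4), all these sets have size at least $qm$, and each class contains at most $3dk^2\eps n/r\le6k^3\eps m\le\rho m$ restricted vertices. So (BL3) holds. The embedding of $H'$ provided by Lemma~\ref{lem:BL}, together with the assignments $z_v\mapsto v$, is an embedding of $H$ into $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oreBEC}]
If $d=1$, then $H$ is a disjoint union of paths. Dirac's theorem, applied to $G$ with an added universal vertex, shows that $G$ has a Hamilton path, and we are done.

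Let $d\ge2$, and write $n=kN+j$ with $0\le j<k$. Every vertex of $G$ has at most $(n+1)/k-1$ non-neighbours. This is at most $N$, and if $j\le k-2$ the number of non-neighbours is at most $N-1$.

As in~\cite[Proposition~2.2]{LY}, we partition $V(G)$ into a $j$-clique $J$ and a family $\cQ$ of $N$ cliques of size $k$. If $j\le k-2$, we choose $J$ greedily and apply Theorem~\ref{thm:HS} to $G-J$. If $j=k-1$, we add a universal vertex, apply Theorem~\ref{thm:HS}, and delete that vertex again.

Let $H_1$ be the union of the components of $H$ that are not isomorphic to $K_k$. It has $kt+j$ vertices for some $0\le t\le N$. It suffices to find a copy of $H_1$ in $G$ whose removal leaves a graph with a $K_k$-factor. Take $\gamma$ from Theorem~\ref{thm:slack}, and let $t_0$ be large in terms of $d$.

If $t\ge t_0$, then Lemma~\ref{lem:sample} gives $t$ members of $\cQ$ which, together with $J$, induce a graph $G_1$ in which every vertex has at most $(1+\gamma)t$ non-neighbours. Thus $\delta(G_1)\ge(d/k-\gamma)(kt+j)$, and $G_1$ contains $H_1$ by Theorem~\ref{thm:slack}. The other members of $\cQ$ form the required factor.

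If $t<t_0$, then Lemma~\ref{lem:turan} applies, since $n$ is large. The graph $T$ that it provides contains a spanning copy of $H_1$ by Theorem~\ref{thm:KK}.
\end{proof}

\section{Concluding Remarks}

Theorem~\ref{thm:oreSS} settles Conjecture~\ref{conj:SS} completely. Kostochka and Yu~\cite{KY2} determined the pairs with $\theta(H)\Delta(F)=n$ that do not pack, and one may ask for the same when $\theta(H)\theta(F)=2n$. For such a pair, the first two inequalities in \eqref{eq:total} must be equalities, which severely restricts the structure.

Conjecture~\ref{conj:BEC} is proved here only when $n$ is large in terms of $\theta(H)$. Our use of the regularity lemma makes this dependence very poor. In particular, the argument does not cover the case in which $\Delta(F)$ is fixed and $\theta(H)$ is linear in $n$. In that case the Ore-type condition falls on the host graph. A single colour may then exclude almost twice as many colours as before, and both \eqref{eq:list} and \eqref{eq:X} fail.

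Finally, graphs of Ore-degree at most $2d$ have maximum average degree at most $d$. It would be interesting to know whether minimum degree $(d/(d+1)+o(1))n$ forces every spanning subgraph of bounded maximum degree and maximum average degree at most $d$.

\appendix

\section{Proof of Lemma~\ref{lem:turan}}\label{app}

We move vertices between the cliques of a factor, as in proofs of the Hajnal--Szemer\'edi theorem. To repeat such moves many times, we combine sampling with Theorem~\ref{thm:Erd}, in the spirit of~\cite{Lang}.

Let $R$ be a graph with a $K_k$-factor $\cQ$. Its \emph{exchange digraph} has vertex set $V(R)$. It has an arc from $v$ to $u$ if the clique $Q\in\cQ$ containing $u$ does not contain $v$, and $v$ is adjacent to all of $Q\setminus\{u\}$. A clique of $R$ is \emph{scattered} if it meets each member of $\cQ$ at most once.

\begin{lemma}\label{lem:exchange}
For all $k\ge1$ and $\beta>0$ there is $\eps>0$ such that the following holds for large $r$. Let $R$ have a $K_k$-factor $\cQ$ with $r$ members, and let every vertex have at most $(1+\eps)r$ non-neighbours. Then for every $\cQ^*\subseteq\cQ$ with $|\cQ^*|\ge\beta r$ there are $\{v_1,\dots,v_k\}\in\cQ^*$ and a scattered $k$-clique $\{u_1,\dots,u_k\}$ such that, for each $i$, the exchange digraph has a possibly trivial path from $v_i$ to $u_i$.
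\end{lemma}

\begin{proof}
We use induction on $k$. For $k=1$, take $u_1=v_1$. Let $k\ge2$. Choose $\eps'$ and $r'\ge k$ so that the statement holds, with $\beta/2$, $\eps'$, and $r'$, for all smaller clique sizes. We also take $r'$ large enough for Lemma~\ref{lem:sample} with error $\min\{\eps',\beta\}/2$. Put $\tau=1/(20k(r')^2)$, and let $\eps$ be small in terms of $k,\tau,\beta,\eps'$.

A \emph{sink} is a strong component of the exchange digraph that no arc leaves. For a sink $Z$, let $\cA(Z)$ be the family of members of $\cQ$ contained in $Z$. The definition of the arcs gives the following.
\begin{itemize}
\item[$(*)$] If $v\in Z$, and $Q\in\cQ\setminus\cA(Z)$ does not contain $v$, then $v$ has a non-neighbour in $Q$. If it has only one, then that non-neighbour lies in $Z$.
\end{itemize}

\emph{Case 1: some sink $Z$ has $|\cA(Z)|\le\tau r$.}
Let $v\in Z$. Property $(*)$ applies to at least $r-\tau r-1$ members of $\cQ$, so at most $(\eps+\tau)r+1$ of these contain two or more non-neighbours of $v$. Hence all but at most $3\tau r$ members of $\cQ$ lie outside $\cA(Z)$ and contain exactly one non-neighbour of $v$, which belongs to $Z$. In particular, all but at most $3\tau r$ members $Q$ have $0<|Q\cap Z|<k$.

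Call a pair of members of $\cQ$ \emph{normal} if every vertex of $Z$ in either member has exactly one non-neighbour in the other, and this non-neighbour is in $Z$. At most $3k\tau r^2$ pairs are not normal. Since $3k\tau(r')^2+3\tau r'<1/2$, Lemma~\ref{lem:sample} and a union bound give a family $\cS\subseteq\cQ$ of size $r'$ such that
\begin{itemize}
\item all pairs in $\cS$ are normal, and $0<|Q\cap Z|<k$ for all $Q\in\cS$;
\item every vertex of $\bigcup\cS$ has at most $(1+\eps')r'$ non-neighbours in $\bigcup\cS$;
\item $|\cS\cap\cQ^*|\ge\beta r'/2$.
\end{itemize}
For distinct $Q,Q'\in\cS$, the non-edges between $Q\cap Z$ and $Q'\cap Z$ form a perfect matching, and $Q\cap Z$ is completely joined to $Q'\setminus Z$. So the sets $Q\cap Z$ with $Q\in\cS$ have a common size $b$, where $0<b<k$.

Apply the induction hypothesis to the graph induced by $\bigcup\cS\setminus Z$, with the $K_{k-b}$-factor $\{Q\setminus Z:Q\in\cS\}$. Every arc of its exchange digraph is an arc of the original one. We obtain $Q\in\cS\cap\cQ^*$ and a scattered $(k-b)$-clique, with the required paths from $Q\setminus Z$.

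Now take $b$ members of $\cS$ that this clique does not meet, and choose a vertex of $Z$ from each in turn. Every earlier choice excludes one of the $b$ candidates, so we can make these vertices pairwise adjacent. They complete a scattered $k$-clique. As $Z$ is strongly connected, each of them can be reached from each vertex of $Q\cap Z$.

\emph{Case 2: every sink $Z$ has $|\cA(Z)|>\tau r$.}
Let $Z$ be a sink, and put $a=|\cA(Z)|$. By $(*)$, a vertex of $Z$ has at most $a+\eps r+1$ non-neighbours in $\bigcup\cA(Z)$. Since $(k-1)(a+\eps r+1+k)<ka$, we can greedily find a scattered $k$-clique in $Z$. If there is only one sink, it can be reached from every vertex, and we are done.

Otherwise, take distinct sinks $Z_1,Z_2$ whose families $\cA_i=\cA(Z_i)$ satisfy $|\cA_1|\le|\cA_2|$. Put $\cB=\cQ\setminus(\cA_1\cup\cA_2)$. By $(*)$, a vertex $v\in Z_1$ has at least two non-neighbours in each member of $\cA_2$, and at least one in each member of $\cB$ not containing $v$. This accounts for at least $2|\cA_2|+|\cB|-1\ge r-1$ non-neighbours, so $v$ has at most $\eps r+1$ others.

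Consequently, each vertex of $Z_1$ has at most $\eps r+1$ non-neighbours in $\bigcup\cA_1$. Also, each vertex of $\bigcup\cA_1$ has exactly one non-neighbour in at least $|\cB|-\eps r-1$ members of $\cB$, and these non-neighbours lie in $Z_1$. Double counting gives
\[
k|\cA_1|\bigl(|\cB|-\eps r-1\bigr)\le kr(\eps r+1).
\]
So $|\cB|\le(1+1/\tau)(\eps r+1)<\beta r$. Hence some member of $\cQ^*$ lies inside $Z_1$ or $Z_2$, and we use the scattered clique in that sink.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:turan}]
Let $J$ be the $j$-clique and $\cQ$ the family of $k$-cliques. Let $\cQ^*$ consist of the members of $\cQ$ containing at least $k-j$ common neighbours of $J$. At most $jN$ vertices have a non-neighbour in $J$, so $|\cQ^*|\ge N-jN/(j+1)\ge N/k$. Number the vertices of each member of $\cQ$ from $1$ to $k$, so that in members of $\cQ^*$ the last $k-j$ vertices are common neighbours of $J$.

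Take $\eps$ from Lemma~\ref{lem:exchange} with $\beta=1/(2k)$. Let $r$ be a large constant, and put $L=(t+1)(k^2r+1)$. The \emph{type} of an $r$-tuple of distinct members of $\cQ$ consists of the graph on $[r]\times[k]$ that it induces and the set of its positions occupied by members of $\cQ^*$. By Lemma~\ref{lem:sample}, at least $N^r/3$ tuples have a type that satisfies the hypotheses of Lemma~\ref{lem:exchange}. The number of types is bounded. So Theorem~\ref{thm:Erd} gives families $\cC_1,\dots,\cC_r\subseteq\cQ$ of size $L$ such that all tuples in $\cC_1\times\dots\times\cC_r$ have distinct entries and share one such type, with graph $R$.

Call the $a$th vertex of a member of $\cC_i$ a \emph{copy} of $(i,a)$. If $i\ne i'$ and $(i,a)$ is adjacent to $(i',a')$ in $R$, then all copies of the first are adjacent in $G$ to all copies of the second. Lemma~\ref{lem:exchange} gives an index $i_0$ with $\cC_{i_0}\subseteq\cQ^*$, a scattered clique $\{u_1,\dots,u_k\}$ of $R$, and for each $a$ a path from $(i_0,a)$ to $u_a$ with fewer than $kr$ arcs.

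We now maintain a partition of $V(G)$ into $k$-cliques and \emph{free} vertices. Take one member of $\cC_{i_0}$, combine its last $k-j$ vertices with $J$ into a $k$-clique, and free its first $j$ vertices. Free all vertices of $t$ further members of $\cC_{i_0}$. There are now $t+1$ free copies of $(i_0,a)$ for each $a\le j$, and $t$ for each $a>j$.

Suppose that a copy of $v$ is free and that there is an arc from $v$ to $u=(i,a)$. We can substitute this copy for the $a$th vertex of a member of $\cC_i$ not used so far. The result is again a $k$-clique, and a copy of $u$ becomes free instead. In this way we move each free vertex along its path, using at most $L$ members of the families in total.

At the end, the free vertices are $t+1$ copies of $u_a$ for each $a\le j$, and $t$ copies of $u_a$ for each $a>j$. Since $\{u_1,\dots,u_k\}$ is a scattered clique, they span the required graph $T$.
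\end{proof}

\end{document}
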